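# A short proof of the a priori estimates and local well-posedness for the Euler–plate system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kukavica and Tuffaha proved a priori estimates for an incompressible inviscid fluid under an elastic plate, with fluid velocity in $H^s$, $s>5/2$, uniformly in the damping of the plate. We give a short proof of their theorem. We take the Piola flux of the velocity as the unknown. The pressure then cancels exactly in the tangential energy identity, and only one elementary commutator remains. No elliptic problem with variable coefficients is needed for the estimate. The same argument applies to a finite-dimensional approximation and gives existence directly, also for the undamped plate. We prove uniqueness as well.

## 1. Introduction

### The system

Let $\Omega=\mathbb T^2\times(0,1)$, with bottom $\Gamma_0=\{x_3=0\}$ and top $\Gamma_1=\{x_3=1\}$. Primes denote horizontal components and derivatives. The fluid fills the region $0<x_3<1+w(x',t)$, where $w$ is the displacement of the plate.

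Let $\psi$ be harmonic in $\Omega$, with $\psi=0$ on $\Gamma_0$ and $\psi=1+w$ on $\Gamma_1$. Put
$$
\eta=(x_1,x_2,\psi),\qquad F_{ij}=\partial_j\eta_i,\qquad a=F^{-1},\qquad J=\det F=\partial_3\psi .
$$
Let $v$ and $q$ be the velocity and the pressure composed with $\eta$, and let $X=a(v-\psi_te_3)$. For $0\le\nu\le1$, the system of [KT] is
$$
\begin{aligned}
&v_t+X\cdot\nabla v+a^T\nabla q=0,\qquad a_{ki}\partial_kv_i=0 &&\text{in }\Omega,\\
&v_3=0 &&\text{on }\Gamma_0,\\
&(Jav)_3=w_t,\qquad w_{tt}+\Delta'^2w-\nu\Delta'w_t=q &&\text{on }\Gamma_1,\\
&(v,w,w_t)=(v_0,0,w_1) &&\text{at }t=0 .
\end{aligned}\tag{1.1}
$$
It is part of the notion of solution that $J>0$ on $\overline\Omega$. We write $\|\cdot\|_r$ for the norm of $H^r(\Omega)$ and $|\cdot|_r$ for that of $H^r(\Gamma_1)$. Throughout,
$$s=5/2+\delta,\qquad \delta>0\text{ arbitrary}.$$

### Results

The first theorem is the main result of [KT] (Theorem 2.1 there).

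**Theorem 1.** *There are $c,C_0>0$, depending only on $s$, with the following property. Let $0\le\nu\le1$, $M\ge1$ and $T_0=cM^{-2}$. Let $(v,q,w)$ be a smooth solution of (1.1) on $[0,T]$ with $\|v_0\|_s,\ |w_1|_{s-1/2}\le M$. Then for $0\le t\le\min(T,T_0)$,*
$$
\begin{aligned}
\|v\|_s+|w|_{s+3/2}+|w_t|_{s-1/2}+\|\psi\|_{s+2}+\|\psi_t\|_s+\|a\|_{s+1}&\le C_0M,\\
\Big(\nu\int_0^t|w_t|_{s+1/2}^2\Big)^{1/2}&\le C_0M,
\end{aligned}\tag{1.2}
$$
$$
\|v_t\|_{s-2}+|w_{tt}|_{s-5/2}+\|q\|_{s-1}\le C_0M^2 .\tag{1.3}
$$

Call a solution on $[0,T]$ *strong* if
$$
(v,\,v_t,\,q,\,w,\,w_t)\in L^\infty\big(0,T;\ H^s\times H^{s-2}\times H^{s-1}\times H^{s+3/2}\times H^{s-1/2}\big).\tag{1.4}
$$
Then $w_{tt}\in L^\infty H^{s-5/2}$ by the plate equation, and $v\in C([0,T];H^r)$ for all $r<s$ by interpolation.

**Theorem 2.** *Let $0\le\nu\le1$ and $M\ge1$.*

*(a) Let $v_0$ be divergence free, with $(v_0)_3=0$ on $\Gamma_0$ and $(v_0)_3=w_1$ on $\Gamma_1$. If $\|v_0\|_s,\ |w_1|_{s-1/2}\le M$, there is a strong solution on $[0,T_0]$, and it satisfies (1.2)–(1.3) for almost every $t$.*

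*(b) Two strong solutions on any interval $[0,T]$ with the same initial data coincide.*

**A misprint in the original statement.** In the arXiv text of [KT, Theorem 2.1], the bound on $v_t$ is printed in $H^{1.5+\delta}$. The intended space is $H^{0.5+\delta}$, as in (1.3). That is the space in the proof and in the existence theorem of [KT], and in the authors' restatement [AKT, Theorem 2.2].

The printed exponent is incompatible with the hypotheses. For $\nu=1$ and $t=0$, the boundary conditions give
$$\Delta'w_1=\partial_tv_3-v'\cdot\nabla'w_1-q\quad\text{on }\Gamma_1.$$
Hence $|w_1|_{s+1/2}\le C\|v_t(0)\|_{s-1}+CM^2$, and the left side is not controlled by $M$.

The power $M^2$ in (1.3) cannot be lowered either, since $-\Delta q=\partial_iv_j\partial_jv_i$ at $t=0$.

### Previous work

Kukavica and Tuffaha [KT] proved Theorem 1, with unspecified functions of $M$ in place of $cM^{-2}$ and $C_0M^2$. They proved existence and uniqueness for $s\ge3$. Aydın, Kukavica and Tuffaha [AKT] extended existence and uniqueness to $s>5/2$, using both the estimates and the construction of [KT]. The method was adapted to a nonlinear Koiter plate in [BKMT]. Global weak solutions for two-dimensional irrotational flow were obtained in [AlKT].

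The works [KT, AKT, BKMT] estimate $v$ itself. The constraints on $v$ have variable coefficients and do not commute with derivatives. In [KT] this produces five commutators containing the pressure and two containing $v_t$. The pressure is then estimated through a Robin problem with variable coefficients.

The construction in [KT] has three stages: solving the Euler equations with a prescribed moving boundary, a second fixed point argument for $\nu>0$, and the limit $\nu\to0$ with difference quotient estimates. To reach $s>5/2$, [AKT] adds higher order estimates and a continuation argument.

### What is new

The contribution is the proof. It uses no result of the papers above.

1. For the flux $U=Jav$, the system takes the form $GU_t+\nabla q=f$, with $G$ symmetric and with constraints that have constant coefficients. All pressure commutators disappear (Lemma 3).
2. One explicit Fourier identity bounds $w_{tt}$, $U_t$ and $q$ together (Lemma 4).
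3. Theorem 1 then follows from a single inequality $\mathcal E'\le C\mathcal E^2$. This gives the time $T_0=cM^{-2}$; the proof in [KT] requires $T_0\le cM^{-4}$.
4. Existence follows from one finite-dimensional ODE and one limit, for all $s>5/2$ and all $\nu\in[0,1]$ at once.

Several ingredients are known. Combining tangential energy, vorticity on an extended domain and a div–curl inequality is the strategy of [KT]. The Piola transform is a standard tool for viscous flow in moving domains [IW, LR], including regularity estimates [GS]. The positive operator in (3.7) and (4.2) is the classical added mass; see [CGN].

Section 3 contains the whole proof of Theorem 1. Sections 4 and 5 prove Theorem 2.

## 2. Notation and standard facts

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $s$. Let $\Lambda=(1-\Delta')^{1/2}$. Its symbol is $\langle k\rangle=(1+|k|^2)^{1/2}$ for $k\in2\pi\mathbb Z^2$, and $|g|_r=|\Lambda^rg|_0$.

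A vector field $Z$ on $\Omega$ is *admissible* if $\operatorname{div}Z=0$ and $Z_3=0$ on $\Gamma_0$. For such a field,
$$
\int_\Omega\nabla p\cdot Z=\int_{\Gamma_1}p\,Z_3 .\tag{2.1}
$$
Admissibility is preserved by $\partial_t$ and by horizontal Fourier multipliers.

Besides the Sobolev and Poincaré inequalities, we use the following textbook facts about the flat channel; see [LM, T].

**(S1) Sobolev calculus.**

- $\|\Lambda^rg\|_0\lesssim\|g\|_r$ for $r\ge0$, and $\sup_{x_3}|g(\cdot,x_3)|_{r-1/2}\lesssim\|g\|_r$ for $r>1/2$.
- $\|gh\|_r\lesssim\|g\|_\rho\|h\|_r$ for $0\le r\le\rho$ and $\rho>3/2$.
- (Moser) If $\Phi$ is a fixed function, smooth near $\{|y|\le1/2\}$, and $\|y\|_{L^\infty}\le1/2$, then $\|\Phi(y)-\Phi(0)\|_r\lesssim\|y\|_r$ for $r>3/2$.
- There is a linear extension $g\mapsto\bar g$ from $\Omega$ to the torus $\mathbb T^3:=\mathbb T^2\times(\mathbb R/2\mathbb Z)$ that is bounded on every $H^r$, $r\ge0$ [Se].

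**(S2) The flat Laplacian.**

- $\|\psi-x_3\|_{r+1/2}\lesssim|w|_r$ and $\|\psi_t\|_{r+1/2}\lesssim|w_t|_r$ for $r\ge1/2$.
- If $\nabla\theta$ is admissible, then $\|\nabla\theta\|_r\lesssim|\partial_3\theta|_{r-1/2}$ for $r\ge0$.
- Every field $h$ splits as $h=Ph+\nabla p$, where $Ph$ is divergence free and tangent to $\partial\Omega$. The projection $P$ annihilates gradients, and $\|Ph\|_r+\|p\|_{r+1}\lesssim\|h\|_r$ for $r\ge0$.

**(S3) The div–curl inequality** (cf. [BB]). For admissible $Z$,
$$
\|Z\|_s\lesssim\|\operatorname{curl}Z\|_{s-1}+|Z_3|_{s-1/2}+\|Z\|_0 .
$$
Indeed, the Dirichlet estimate for $\Delta Z_3=-(\operatorname{curl}\operatorname{curl}Z)_3$ bounds $\|Z_3\|_s$. The curl then gives $\partial_3Z'$. Horizontal Riesz transforms recover $\nabla'Z'$ from $\operatorname{div}'Z'=-\partial_3Z_3$ and $(\operatorname{curl}Z)_3$.

## 3. Proof of Theorem 1

### Step 1. Change of unknown

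Define
$$
U=Jav,\qquad G=J^{-1}F^TF,\qquad m=F^Tv=GU,\qquad \xi=\operatorname{curl}m,\qquad \beta=\tfrac12|v|^2-v_3\psi_t .
$$
The matrix $G$ is symmetric and positive definite. Explicitly,
$$U=(Jv',\ v_3-v'\cdot\nabla'\psi),\qquad\text{so}\qquad \operatorname{div}U=Ja_{ki}\partial_kv_i.$$
Thus the constraints in (1.1) say exactly that $U$ is admissible and $U_3=w_t$ on $\Gamma_1$.

This has two consequences. First, $X=J^{-1}(U-\psi_te_3)$ is tangent to $\partial\Omega$. Second, $\int_{\Gamma_1}w_t=0$ by (2.1), so $w$ and $q|_{\Gamma_1}$ have mean zero.

Let $D_t=\partial_t+X\cdot\nabla$. Since $D_t\eta=v$, we have $D_t\partial_i\eta=\partial_iv-\partial_iX_k\,\partial_k\eta$. Applying $D_t$ to $m_i=v\cdot\partial_i\eta$ gives
$$
D_tm_i+m_k\partial_iX_k=(F^TD_tv)_i+\tfrac12\partial_i|v|^2 .
$$
The left side equals $\partial_tm_i+(\xi\times X)_i+\partial_i(m\cdot X)$, and $m\cdot X=|v|^2-v_3\psi_t$. So the momentum equation $F^TD_tv+\nabla q=0$ is equivalent to
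$$
m_t+\xi\times X+\nabla(q+\beta)=0 .\tag{3.1}
$$
Consequently $(U,q,w)$ solves the linear system
$$
\begin{aligned}
&GU_t+\nabla q=f\ \text{ in }\Omega,\qquad U\text{ admissible},\\
&U_3=w_t,\qquad w_{tt}+\Delta'^2w-\nu\Delta'w_t=q\ \text{ on }\Gamma_1,\qquad \int_{\Gamma_1}w=\int_{\Gamma_1}q=0,
\end{aligned}\tag{L}
$$
with
$$
f=-\xi\times X-\nabla\beta-G_tU .\tag{3.2}
$$
The next two lemmas concern smooth solutions of (L), with any symmetric $G$ and any $f$.

### Step 2. Tangential energy

Theorem 1 uses only the case $r=s$ of the following lemma. The case $r=1$ serves for uniqueness.

**Lemma 3.** *Let $r\in\{1,s\}$, $\sigma=r-1/2$, and*
$$
E_r=|w_t|_\sigma^2+|\Delta'w|_\sigma^2+\int_\Omega G\Lambda^\sigma U\cdot\Lambda^\sigma U .
$$
*Then*
$$
\frac{dE_r}{dt}+2\nu|\nabla'w_t|_\sigma^2\lesssim\|U\|_r\Big(\|f\|_{r-1}+\|G_t\|_{L^\infty}\|U\|_r+\|G\|_{s+1}\|\Lambda^{r-2}U_t\|_0\Big).\tag{3.3}
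$$

*Proof.* Test (L) with the admissible field $\Lambda^{2\sigma}U$. By (2.1) and the plate equation, the pressure term is exactly
$$
\int_{\Gamma_1}q\,\Lambda^{2\sigma}w_t=\frac12\frac d{dt}\big(|w_t|_\sigma^2+|\Delta'w|_\sigma^2\big)+\nu|\nabla'w_t|_\sigma^2 .
$$
Since $G$ is symmetric and $2\sigma=(r-1)+r$, we get
$$
\frac12\frac{dE_r}{dt}+\nu|\nabla'w_t|_\sigma^2
=\int_\Omega\Big(\Lambda^{r-1}f-\Lambda^{-1/2}[\Lambda^\sigma,G]U_t\Big)\cdot\Lambda^rU
+\frac12\int_\Omega G_t\Lambda^\sigma U\cdot\Lambda^\sigma U .\tag{3.4}
$$
It remains to show that $\Lambda^{-1/2}[\Lambda^\sigma,G]\Lambda^{2-r}$ has norm $\lesssim\|G\|_{s+1}$ on $L^2(\Omega)$. On each horizontal slice its Fourier matrix is $\kappa(k,l)\,\widehat G(k-l,x_3)$, where
$$
\kappa(k,l)=\langle k\rangle^{-1/2}\big(\langle k\rangle^\sigma-\langle l\rangle^\sigma\big)\langle l\rangle^{2-r}.
$$
If $|k-l|\le\langle l\rangle/2$, the mean value theorem gives $|\kappa|\lesssim|k-l|$. Otherwise $\langle k\rangle,\langle l\rangle\le3|k-l|$, and we use
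$$|\kappa|\le\langle k\rangle^{r-1}\langle l\rangle^{2-r}+\langle l\rangle^{3/2}.$$
In both cases $|\kappa|\lesssim\langle k-l\rangle^{s-1}$. By Young's inequality, Cauchy–Schwarz and (S1), the operator norm is at most a constant times
$$
\sup_{x_3}\sum_k\langle k\rangle^{s-1}|\widehat G(k,x_3)|\lesssim\sup_{x_3}|G(\cdot,x_3)|_{s+1/2}\lesssim\|G\|_{s+1}.\tag{3.5}
$$
∎

### Step 3. Acceleration and pressure

**Lemma 4.** *If $\|G-I\|_s$ is smaller than a constant depending only on $s$, then*
$$
\|U_t\|_{s-2}+|w_{tt}|_{s-5/2}+\|q\|_{s-1}\lesssim\|f\|_{s-2}+|w|_{s+3/2}+|w_t|_{s-1/2}.\tag{3.6}
$$

*Proof.* Write $U_t+\nabla q=h$ with $h=f+(I-G)U_t$. Split $h=Ph+\nabla p$ and put $\theta=p-q$, so that $U_t=Ph+\nabla\theta$.

Then $\theta$ is harmonic, with $\partial_3\theta=0$ on $\Gamma_0$ and $\partial_3\theta=w_{tt}$ on $\Gamma_1$. For $k\ne0$ this means
$$\widehat\theta(k,x_3)=\widehat w_{tt}(k)\,\frac{\cosh(|k|x_3)}{|k|\sinh|k|}.$$
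Inserting $q=p-\theta$ into the plate equation gives
$$
\Big(1+\frac{\coth|k|}{|k|}\Big)\widehat w_{tt}=\widehat p(k,1)-|k|^4\widehat w-\nu|k|^2\widehat w_t .\tag{3.7}
$$
The factor on the left is at least $1$, and $w_{tt}$ has mean zero. Since $|p|_{s-5/2}\lesssim\|p\|_{s-1}\lesssim\|h\|_{s-2}$, we obtain
$$
|w_{tt}|_{s-5/2}\lesssim\|h\|_{s-2}+|w|_{s+3/2}+|w_t|_{s-1/2}.
$$
By (S2), the right side also bounds $\nabla\theta$ in $H^{s-2}$. Hence it bounds $U_t=Ph+\nabla\theta$ and $\nabla q=h-U_t$ in $H^{s-2}$. Also $\|q\|_{s-1}\lesssim\|\nabla q\|_{s-2}$, because $\int_{\Gamma_1}q=0$. Finally,
$$\|h\|_{s-2}\le\|f\|_{s-2}+C\|G-I\|_s\|U_t\|_{s-2},$$
and the last term is absorbed. ∎

### Step 4. Vorticity

For vector fields $Y$ and $\zeta$, let
$$\mathcal L_Y\zeta=Y\cdot\nabla\zeta-\zeta\cdot\nabla Y+\zeta\operatorname{div}Y.$$
This equals $\operatorname{curl}(\zeta\times Y)$ when $\operatorname{div}\zeta=0$. The curl of (3.1) is therefore
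$$
\xi_t+\mathcal L_X\xi=0 .\tag{3.8}
$$
Let $\zeta$ be the smooth solution of the linear transport equation
$$
\zeta_t+\mathcal L_{\bar X}\zeta=0\ \text{ on }\mathbb T^3,\qquad\zeta(0)=\operatorname{curl}\bar v_0 .
$$
Since $X$ is tangent to $\partial\Omega$, the flow of $\bar X$ preserves $\Omega$. Along each trajectory in $\Omega$, the fields $\zeta$ and $\xi$ solve the same linear ODE with the same data. Thus $\zeta=\xi$ in $\Omega$.

On $\mathbb T^3$ we have the usual transport inequality (cf. [KP])
$$
\big|(\mathcal L_Y\zeta,\zeta)_{H^{s-1}}\big|\lesssim\|Y\|_{H^s}\|\zeta\|_{H^{s-1}}^2 .\tag{3.9}
$$
Indeed, the terms containing $\nabla Y$ are controlled because $H^{s-1}$ is an algebra. In the remaining term, commute $(1-\Delta)^{(s-1)/2}$ with $Y\cdot\nabla$ and integrate by parts. The same two cases as in Lemma 3 give
$$
\big|\langle k\rangle^{s-1}-\langle l\rangle^{s-1}\big|\,|l|\lesssim|k-l|\langle l\rangle^{s-1}+\langle k-l\rangle^s .
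$$
By Young's inequality and $s-1>3/2$, the commutator is bounded in $L^2$ by $C\|Y\|_{H^s}\|\zeta\|_{H^{s-1}}$.

### Step 5. Closing the estimate

Fix a small $\varepsilon>0$, depending only on $s$. Let $[0,T_1]$ be the largest initial subinterval of $[0,\min(T,T_0)]$ on which $|w|_{s+1/2}\le\varepsilon$. We work on this interval.

By (S2), the field $y=\nabla\psi-e_3$ satisfies $\|y\|_s\lesssim\varepsilon$, so $|y|\le1/2$. Each of the matrices $B\in\{G,\ a,\ J^{-1}F\}$ is a smooth function of $y$ that equals $I$ at $y=0$. Thus (S1) and (S2) give
$$
\|B-I\|_s\lesssim\varepsilon,\qquad\|B\|_{s+1}\lesssim1+|w|_{s+3/2},\qquad\|B_t\|_{s-1}\lesssim|w_t|_{s-1/2}.\tag{3.10}
$$
For small $\varepsilon$, Lemma 4 applies and $G\ge I/2$. Set
$$
\mathcal E=1+E_s+\|\zeta\|_{H^{s-1}(\mathbb T^3)}^2 .
$$
At $t=0$ we have $G=I$ and $U=v_0$, so $\mathcal E(0)\le C_1M^2$.

Apply (S3) to $U$, using $\operatorname{curl}U=\zeta+\operatorname{curl}((I-G)U)$:
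$$
\|U\|_s\lesssim\|\zeta\|_{s-1}+\varepsilon\|U\|_s+|w_t|_{s-1/2}+\|U\|_0 .
$$
Absorb the $\varepsilon$ term. Recall that $w$ has mean zero, $v=J^{-1}FU$ and $X=a(v-\psi_te_3)$. We obtain
$$
\|U\|_s+\|v\|_s+\|X\|_s+\|\psi_t\|_s+|w|_{s+3/2}+|w_t|_{s-1/2}\lesssim\mathcal E^{1/2}.\tag{3.11}
$$
Each term of (3.2) is quadratic, so the product inequality gives $\|f\|_{s-1}\lesssim\mathcal E$. Lemma 4, together with $v=J^{-1}FU$ and (3.10), then yields
$$
\|U_t\|_{s-2}+\|v_t\|_{s-2}+|w_{tt}|_{s-5/2}+\|q\|_{s-1}\lesssim\mathcal E .\tag{3.12}
$$
Insert (3.10)–(3.12) into Lemma 3 with $r=s$, and use (3.9) for $\zeta$. The result is
$$
\frac{d\mathcal E}{dt}+2\nu|\nabla'w_t|_{s-1/2}^2\le C_2\,\mathcal E^2 .\tag{3.13}
$$
If $c\le1/(2C_1C_2)$, it follows on $[0,T_1]$ that
$$\mathcal E\le2C_1M^2,\qquad \nu\int_0^t|w_t|_{s+1/2}^2\lesssim M^2.$$
By interpolation and $w(0)=0$,
$$
|w(t)|_{s+1/2}^2\le|w(t)|_{s+3/2}\int_0^t|w_t|_{s-1/2}\lesssim tM^2\le c .
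$$
For small $c$ this gives $|w|_{s+1/2}\le\varepsilon/2$ on $[0,T_1]$. By continuity, $T_1=\min(T,T_0)$.

Now (1.2) follows from (3.10), (3.11), (S2) and the dissipation bound, and (1.3) follows from (3.12). No constant depends on $\nu$. This proves Theorem 1. ∎

## 4. Existence

Equation (3.1) prescribes $m_t$ modulo gradients. We therefore write $m=z+\nabla\phi$, evolve $z$ on the torus, and let the constraints determine $\phi$.

### The approximate problem

Let $S_n$ be the Fourier projection onto $|k|\le n$ on $\mathbb T^3$. Let $\Pi_n$ be the Fourier projection onto $0<|k|\le n$ on $\mathbb T^2$. A *state* is a triple $(w,\dot w,z)$ of real trigonometric polynomials, $z$ being vector valued, with
$$w=\Pi_nw,\qquad \dot w=\Pi_n\dot w,\qquad z=S_nz,\qquad |w|_{s+1/2}<\varepsilon.$$
The states form an open subset of a finite-dimensional space.

Given a state, define $G$ from $w$ as before. Let $\phi=\phi(w,\dot w,z)$ solve the Neumann problem
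$$
\int_\Omega G^{-1}(z+\nabla\phi)\cdot\nabla\chi=\int_{\Gamma_1}\dot w\,\chi\quad\text{for all }\chi\in H^1(\Omega),\qquad\int_{\Gamma_1}\phi=0 .
$$
It is uniquely solvable by Lax–Milgram, since $\dot w$ has mean zero. Its coefficients and data are smooth. By classical elliptic regularity, $\phi$ is smooth on $\overline\Omega$ and depends smoothly on the state. We need no quantitative estimate for $\phi$.

The field $U=G^{-1}(z+\nabla\phi)$ is admissible, with $U_3=\dot w$ on $\Gamma_1$. Define $v$, $X$, $\beta$ from $U$, $w$, $\dot w$ as in Section 3, and put $\zeta=\operatorname{curl}z$. With $w_t=\dot w$, consider
$$
\begin{aligned}
&z_t=-S_n(\zeta\times\bar X),\\
&w_{tt}+\Delta'^2w-\nu\Delta'w_t=\Pi_n(q|_{\Gamma_1}),\qquad q:=-\phi_t-\beta+\int_{\Gamma_1}\beta,\\
&(w,w_t,z)|_{t=0}=(0,\ \Pi_nw_1,\ S_n\bar v_0).
\end{aligned}\tag{4.1}
$$

To see that this is an ODE, put $N_wg=\phi(w,g,0)$. Since $\phi$ is linear in $(\dot w,z)$, the derivative $\phi_t$ equals $N_ww_{tt}$ plus a smooth function of the state. So the plate equation expresses $(I+\Pi_nN_w)w_{tt}$ as a smooth function of the state. This matrix is invertible, because
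$$
\int_{\Gamma_1}g\,N_wg=\int_\Omega G^{-1}\nabla N_wg\cdot\nabla N_wg\ge0 .\tag{4.2}
$$
Hence (4.1) has a smooth local solution.

### Uniform bounds

At $t=0$ we have $G=I$, and
$$U(0)-v_0=P(S_n\bar v_0-v_0)+\nabla\theta,$$
where $\nabla\theta$ is admissible and $\partial_3\theta=\Pi_nw_1-w_1$ on $\Gamma_1$. The function $w_1$ has mean zero by (2.1). So (S2) gives $\|U(0)\|_s\lesssim M$, and $U(0)\to v_0$ in $H^s$ as $n\to\infty$. In particular $\mathcal E(0)\lesssim M^2$.

By construction, $\operatorname{curl}(GU)=\zeta$ in $\Omega$. Moreover, (L) holds with $\Pi_nq$ in the plate equation and with
$$
f=-S_n(\zeta\times\bar X)-\nabla\beta-G_tU .
$$
The projections enter Steps 2–5 in exactly four places.

- In Lemma 3, $\int_{\Gamma_1}q\,\Lambda^{2\sigma}w_t=\int_{\Gamma_1}\Pi_nq\,\Lambda^{2\sigma}w_t$. So (3.4) is unchanged.
- In Lemma 4, (3.7) holds for $0<|k|\le n$, and $\widehat w_{tt}(k)=0$ for all other $k$. So (3.6) is unchanged.
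- Now $\zeta_t=-S_n\mathcal L_{\bar X}\zeta$. Since $S_n\zeta=\zeta$, we still have $(\zeta_t,\zeta)_{H^{s-1}}=-(\mathcal L_{\bar X}\zeta,\zeta)_{H^{s-1}}$.
- The bound $\|f\|_{s-1}\lesssim\mathcal E$ persists, since $S_n$ has norm $1$ on $H^{s-1}(\mathbb T^3)$.

Therefore (1.2), (1.3), $\mathcal E\lesssim M^2$ and $|w|_{s+1/2}\le\varepsilon/2$ hold uniformly in $n$, as long as the solution exists and $t\le T_0$. Here we fix $c$ and $C_0$ so that they serve in both sections. Also $\|z_t\|_{H^{s-1}(\mathbb T^3)}\lesssim M^2$. The solution thus stays in a compact set of states, and exists on all of $[0,T_0]$.

### The limit

Restore the index $n$ and fix $r\in(5/2,s)$. By (1.2), (1.3) and Arzelà–Ascoli, a subsequence satisfies
$$
(v^n,w^n,w^n_t)\to(v,w,w_t)\quad\text{in }C\big([0,T_0];H^r\times H^{r+3/2}\times H^{r-1/2}\big),
$$
and $q^n\to q$ weakly-$*$ in $L^\infty H^{s-1}$. Hence $U^n,m^n,X^n,\beta^n$ converge in $C([0,T_0];H^r)$.

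In $\Omega$ we have
$$
m^n_t+\operatorname{curl}m^n\times X^n+\nabla(q^n+\beta^n)=(I-S_n)(\zeta^n\times\bar X^n),
$$
and the right side is $O(n^{1-s}M^2)$ in $L^2$. So the limit satisfies (3.1).

The constraints and the plate equation are linear in $(U,q,w)$, and $q^n|_{\Gamma_1}$ has mean zero, so they pass to the limit. So do the initial data. By Step 1, the limit solves (1.1). The bounds pass to the limit by weak lower semicontinuity. This proves Theorem 2(a). ∎

## 5. Uniqueness

Take two strong solutions with the same data, and mark the second by tildes. In this section $K$ may depend on their norms (1.4) and on the positive lower bounds of $J$ and $\tilde J$. No smallness is assumed. Put
$$
V=U-\tilde U,\quad Q=q-\tilde q,\quad W=w-\tilde w,\quad\omega=\xi-\tilde\xi,\qquad d=\|V\|_1+|W|_{5/2}+|W_t|_{1/2}.
$$
By (S1) and (S2),
$$
\begin{aligned}
&\|G-\tilde G\|_2\le K|W|_{5/2},\\
&\|G_t-\tilde G_t\|_0+\|X-\tilde X\|_1+\|\beta-\tilde\beta\|_1+\|\omega\|_0\le Kd .
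\end{aligned}\tag{5.1}
$$
Thus $(V,Q,W)$ solves (L) with the matrix $G$ and the force
$$
g=f-\tilde f-(G-\tilde G)\tilde U_t,\qquad\|g\|_0\le Kd .
$$
Here we used $H^2\subset L^\infty$ and $\tilde U_t\in L^\infty L^2$.

Let $E_1$ be the energy of Lemma 3 for $(V,W)$. The proof of that lemma with $r=1$ is valid for these functions. Indeed, $\Lambda V$ and $Q$ lie in $L^\infty H^1$, $V_t$ lies in $L^\infty H^{1/2}$, and every term of the plate equation lies in $L^\infty L^2$.

We need three estimates.

**(i) Vorticity.** By (3.8), $\omega_t+\mathcal L_X\omega=-\mathcal L_{X-\tilde X}\tilde\xi$. The right side is at most $Kd$ in $L^2$, by (5.1), $\tilde\xi\in L^\infty$, $\nabla\tilde\xi\in L^3$ and $H^1\subset L^6$. Since $X$ is Lipschitz and tangent to $\partial\Omega$,
$$
\frac d{dt}\|\omega\|_0^2\le Kd^2 .\tag{5.2}
$$

**(ii) Velocity.** Let $\mu=GV$ and $e=\|\operatorname{curl}\mu\|_0+\|V\|_0+|W_t|_{1/2}$. For $j=1,2$, test the identity
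$$\partial_j\mu=\nabla\mu_j+(\operatorname{curl}\mu)\times e_j$$
with the admissible field $\partial_jV$. By (2.1), the gradient contributes $\int_{\Gamma_1}\mu_j\partial_jW_t$, which is at most $K\|V\|_1|W_t|_{1/2}$. Positivity of $G$ gives
$$\|\nabla'V\|_0^2\le Ke\|V\|_1.$$

Next, $\partial_3V_3=-\operatorname{div}'V'$, and $\partial_3\mu'-\nabla'\mu_3$ consists, up to sign, of components of $\operatorname{curl}\mu$. The upper left $2\times2$ block of $G$ is uniformly positive definite, so we can solve for $\partial_3V'$. This gives
$$\|\partial_3V\|_0\le K(\|\nabla'V\|_0+e).$$
Hence $\|V\|_1\le Ke$. Since $\operatorname{curl}\mu=\omega-\operatorname{curl}((G-\tilde G)\tilde U)$, the first bound in (5.1) yields
$$
d^2\le K\big(E_1+\|\omega\|_0^2\big).\tag{5.3}
$$

**(iii) Acceleration.** For $\lambda\ge1$, let $R=(\lambda^2-\Delta')^{-1/2}$, $Z=RV_t$ and $p=RQ$. Applying $R$ to (L) gives
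$$
GZ+\nabla p=h:=Rg+R[R^{-1},G]Z\ \text{ in }\Omega,\qquad Z_3=p-b\ \text{ on }\Gamma_1,
$$
where $b=R(\Delta'^2W-\nu\Delta'W_t)$ satisfies $|b|_{-1/2}\le d$.

The symbol of $R^{-1}$ is $1$-Lipschitz. By Young's inequality and (3.5), $[R^{-1},G]$ is bounded on $L^2$ uniformly in $\lambda$. Thus
$$\|h\|_0\le Kd+K\lambda^{-1}\|Z\|_0,$$
with $K$ independent of $\lambda$. Testing with the admissible field $Z$ gives
$$
\int_\Omega GZ\cdot Z+|p|_0^2=\int_\Omega h\cdot Z+\int_{\Gamma_1}p\,b .
$$
Since $p$ has mean zero on $\Gamma_1$, we have $|p|_{1/2}\lesssim\|\nabla p\|_0\le K(\|h\|_0+\|Z\|_0)$. It follows that
$$\|Z\|_0\le K(\|h\|_0+d)\le Kd+K\lambda^{-1}\|Z\|_0.$$
Fix $\lambda$ large enough to absorb the last term. Then
$$
\|\Lambda^{-1}V_t\|_0\le\lambda\|Z\|_0\le Kd .\tag{5.4}
$$

**Conclusion.** Lemma 3 with $r=1$ and (5.2)–(5.4) give
$$
\frac d{dt}\big(E_1+\|\omega\|_0^2\big)\le Kd^2\le K\big(E_1+\|\omega\|_0^2\big).
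$$
This quantity vanishes at $t=0$, so $V=0$ and $W=0$ on $[0,T]$ by Gronwall's inequality. Then $\nabla Q=0$ and $\int_{\Gamma_1}Q=0$, so $Q=0$. This proves Theorem 2(b). ∎
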